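\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{conj}{Snevily's Conjecture for even order}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Snevily's conjecture for even order]{Snevily's conjecture for cyclic groups\\ of twice odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snevily conjectured in 1999 that, for even $n$, a $k\times k$ submatrix of the addition table of $\Z_n$ has a Latin transversal unless its rows and its columns are indexed by two cosets of one subgroup of even order. This has been known for sufficiently large $k$. We prove it for all $k$ and all $n\equiv2\pmod 4$. The proof shows that a weighted count of transversals in characteristic $2$ reduces to a single nonzero term. For arbitrary even $n$ we confirm the conjecture in two further cases: when both index sets are invariant under adding $n/2$, and when one of them, viewed as a set of roots of unity, has a nonzero middle elementary symmetric function.
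\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 05B15, 11C20, 20D60}
\maketitle

\section{Introduction}

Let $A$ and $B$ be subsets of an additive abelian group with $|A|=|B|=k>0$. A \emph{transversal} of $(A,B)$ is a bijection $\pi\colon A\to B$ for which the $k$ sums $a+\pi(a)$ are distinct. Equivalently, it is a Latin transversal of the submatrix $A\times B$ of the addition table. Snevily \cite{Sn} made two conjectures about transversals. The first says that they always exist in abelian groups of odd order. The second concerns the groups $\Z_n=\Z/n\Z$ with $n$ even.

\begin{conj}
Let $n$ be even, and let $A$ and $B$ be $k$-subsets of $\Z_n$. Then $(A,B)$ has a transversal unless $A$ and $B$ are cosets of one subgroup of even order.
\end{conj}

The odd-order conjecture was proved by Alon \cite{A} for groups of prime order, by Dasgupta, K\'arolyi, Serra and Szegedy \cite{DKSS} for cyclic groups, and by Arsovski \cite{Ar} in general. Sun \cite{Su} extended the theorem of \cite{DKSS} to restricted sumsets in groups whose finite subgroups are cyclic. A related conjecture from \cite{DKSS}, which allows repeated elements, was recently settled by Hao and Ning \cite{HN}.

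Less is known for even order. Using probabilistic absorption, M\"uyesser and Pokrovskiy \cite{MP} showed that there is a constant $k_0$ such that the conjecture holds for $k\geq k_0$. In fact they classified the large pairs without a transversal in every group, and they report no earlier progress on the even-order conjecture. As far as we know, it has not been established for all $k$ for any infinite family of even moduli.

Our main result establishes it for half of the even moduli.

\begin{theorem}\label{main}
Let $A$ and $B$ be $k$-subsets of an abelian group, and let $L$ be the subgroup generated by $B-B$. Suppose that the torsion subgroup of $L$ is cyclic and that its order is not divisible by $4$. Then $(A,B)$ has no transversal if and only if $A$ and $B$ are cosets of one subgroup of even order.

In particular, Snevily's conjecture holds in $\Z_n$ for every $n\equiv2\pmod4$.
\end{theorem}

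Theorem \ref{main} will follow from a result over fields of characteristic $2$. For a field $F$ we write $F^*$ for its multiplicative group. In the group $\Z_2\times F^*$ we use the notation $(x,a)(y,b)=(x+y,ab)$, so that a transversal is a bijection with distinct products.

\begin{theorem}\label{char2}
Let $F$ be a field of characteristic $2$, and let $A$ and $B$ be $k$-subsets of $\Z_2\times F^*$. If $(A,B)$ has no transversal, then $F^*$ has a finite subgroup $\mu$ such that both $A$ and $B$ are cosets of $\Z_2\times\mu$.
\end{theorem}

We have not been able to prove the conjecture in full when $4\mid n$. The next two theorems, however, apply to every even modulus. For a finite subset $X$ of a field, let $e_m(X)$ be the $m$th elementary symmetric function of its elements.

\begin{theorem}\label{middle}
Let $F$ be any field, and let $A$ be a $k$-subset of $F^*$ with $e_m(A)\neq0$ for some $m\in\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. Then $(A,B)$ has a transversal in $F^*$ for every $k$-subset $B$ of $F^*$.
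\end{theorem}

\begin{theorem}\label{periodic}
Let $n$ be even, and let $A$ and $B$ be $k$-subsets of $\Z_n$ with $A+n/2=A$ and $B+n/2=B$. Then $(A,B)$ has a transversal unless $A$ and $B$ are cosets of one subgroup.
\end{theorem}

\begin{corollary}
Let $\zeta$ be a primitive complex $n$th root of unity. Suppose that $(A,B)$ is a counterexample to Snevily's conjecture in $\Z_n$. Then $4\mid n$, the sets $A$ and $B$ are not both invariant under adding $n/2$, and the coefficients of $T^{\lfloor k/2\rfloor}$ and $T^{\lceil k/2\rceil}$ vanish in both $\prod_{a\in A}(T-\zeta^a)$ and $\prod_{b\in B}(T-\zeta^b)$. In particular, the conjecture holds when $n$ and $k+1$ are powers of $2$.
\end{corollary}

\begin{proof}
The first assertion combines Theorems \ref{main}, \ref{middle} and \ref{periodic}. If $n$ and $k+1$ are powers of $2$, then modulo the prime $1-\zeta$ above $2$ the coefficient of $T^m$ is congruent to the odd number $\binom km$, so it is nonzero.
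\end{proof}

\begin{remark}
The method of \cite{DKSS} and \cite{Su} produces a transversal when the Vandermonde matrix of $A$ or of $B$ has nonzero permanent. We take from \cite{DKSS} the idea of working in characteristic $2$, where permanents are determinants. The expansion in Theorem \ref{criterion} below is a weighted relative of the identities in \cite{Ar}, \cite{FSX} and \cite{HKK}. The new ingredient is the choice of weights, which makes all but one term of the expansion contain a determinant with two equal rows.
\end{remark}

The following example shows a pair to which the permanent criterion does not apply.

\begin{example}
Let $A=B=\{0,1,2,5,6,7\}\subseteq\Z_{10}$. The corresponding set of complex roots of unity is invariant under negation. Its Vandermonde permanent and its function $e_3$ are symmetric and homogeneous of the odd degrees $15$ and $3$, so both vanish. Theorem \ref{main} still guarantees a transversal, and one is given by the sums $0+0$, $5+1$, $1+6$, $6+2$, $2+7$, $7+5$.
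\end{example}

\section{Auxiliary Results}

For integers $u,v$ we put $[u,v]=\{t\in\Z: u\leq t\leq v\}$. Let $F$ be a field. For finite sets $X\subseteq F^*$ and $E\subseteq\Z$ of the same size $h$, put
\[
D(X,E)=\det(a^e)_{e\in E,\,a\in X}.
\]
This is defined up to sign, and it equals $1$ when $h=0$. We need two standard facts about Vandermonde determinants:
\begin{gather}
D(X,E)\neq0\quad\text{if $E$ is an interval},\label{V1}\\
D(X,[0,h]\setminus\{r\})=\pm e_{h-r}(X)\,D(X,[0,h-1])\quad\text{for }0\leq r\leq h.\label{V2}
\end{gather}
For $A\subseteq\Z_2\times F^*$ and $x\in\Z_2$ we write $A_x=\{a\in F^*:(x,a)\in A\}$.

A \emph{site} is a pair $(l,t)\in\Z_2\times\Z$, and $t$ is its \emph{level}. A \emph{type} is a quadruple $(x,y,p,q)\in\Z_2\times\Z_2\times\Z\times\Z$. A \emph{labelling} of a finite set $S$ of sites assigns to each $(l,t)\in S$ a type $(x,y,p,q)$ with $x+y=l$. The site then has
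\[
\text{\emph{row index} }(x,t+p)\qquad\text{and}\qquad\text{\emph{column index} }(y,t+q).
\]
The \emph{content} of a labelling is the multiset of its types. A labelling is \emph{proper} if its row indices are distinct and its column indices are distinct. For a proper labelling we put
\[
R_x=\{e:(x,e)\text{ is a row index}\},\qquad C_y=\{e:(y,e)\text{ is a column index}\}.
\]
A proper labelling of $S$ is \emph{isolated} if no other proper labelling of $S$ has the same content.

\begin{theorem}\label{criterion}
Let $F$ have characteristic $2$, and let $A$ and $B$ be $k$-subsets of $\Z_2\times F^*$. Suppose that some set $S$ of $k$ sites has an isolated labelling with $|R_x|=|A_x|$ and $|C_y|=|B_y|$ for all $x,y\in\Z_2$, and with
\begin{equation}\label{weight}
D(A_0,R_0)\,D(A_1,R_1)\,D(B_0,C_0)\,D(B_1,C_1)\neq0.
\end{equation}
Then $(A,B)$ has a transversal.
\end{theorem}

\begin{proof}
Call the given labelling $\varphi$, and let $\Theta$ be the set of types that it uses. Take an indeterminate $w_\theta$ for each $\theta\in\Theta$. For $\alpha=(x,a)\in A$ and $\beta=(y,b)\in B$ define
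\[
w(\alpha,\beta)=\sum_{p,q:\ \theta=(x,y,p,q)\in\Theta}w_\theta\,a^pb^q.
\]
For a site $s=(l,t)$ define a function $f_s$ on $\Z_2\times F^*$ by $f_s(l,c)=c^t$ and $f_s(l+1,c)=0$. Summing over all bijections $\pi\colon A\to B$, put
\[
\Phi=\sum_\pi\det\bigl(f_s(\alpha\,\pi(\alpha))\bigr)_{s\in S,\,\alpha\in A}\ \prod_{\alpha\in A}w(\alpha,\pi(\alpha)).
\]
If $\pi$ is not a transversal, then its determinant has two equal columns. So it suffices to show that $\Phi\neq0$.

In characteristic $2$ each determinant is a sum, without signs, over the bijections $u\colon S\to A$. Setting $v=\pi\circ u$, we obtain
\[
\Phi=\sum_{u\colon S\to A}\ \sum_{v\colon S\to B}\ \prod_{s\in S}w(u(s),v(s))\,f_s(u(s)v(s)),
\]
where $u$ and $v$ run independently over bijections. Expanding the factors $w(u(s),v(s))$ gives
\[
\Phi=\sum_\psi U(\psi)V(\psi)\prod_{s\in S}w_{\psi(s)},
\]
summed over the labellings $\psi\colon S\to\Theta$. Here $U(\psi)$ is the permanent of the $S\times A$ matrix whose entry, for a site with row index $(x,e)$ and an element $(x',a)\in A$, is $a^e$ if $x'=x$ and $0$ otherwise. The factor $V(\psi)$ is formed in the same way from the column indices and $B$.

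These permanents are also determinants. Hence $U(\psi)V(\psi)=0$ unless $\psi$ is proper. Since $\varphi$ is isolated, the coefficient of $\prod_sw_{\varphi(s)}$ in $\Phi$ is $U(\varphi)V(\varphi)$. Both matrices for $\varphi$ are block diagonal, so this coefficient is the nonzero product in \eqref{weight}.
\end{proof}

For $y\in\Z_2$ we introduce the \emph{basic} types
\[
\theta_{0y}=(0,y,0,0),\qquad\theta^+_{0y}=(0,y,1,0),\qquad\theta_{1y}=(1,y,0,1).
\]
Given a labelling, call a level $t$ \emph{regular} if both $(0,t)$ and $(1,t)$ lie in $S$ and carry basic types, one with $x=0$ and the other with $x=1$. Since $x+y=l$, these two types have the same $y$, which we call the \emph{colour} of the level. A regular level is \emph{raised} if it carries a type $\theta^+_{0y}$. The labels on a regular level are determined by its colour and by whether it is raised.

\begin{lemma}\label{colours}
In a proper labelling the following hold.

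{\rm(i)} A regular level $t$ of colour $y$ has the column indices $(y,t)$ and $(y,t+1)$. Hence consecutive regular levels have different colours.

{\rm(ii)} If a type $\theta^+_{0y}$ occurs at level $t$, then neither $\theta_{00}$ nor $\theta_{01}$ occurs at level $t+1$.
\end{lemma}

\begin{proof}
Part (i) follows from the values of $q$ in the basic types. If (ii) failed, then the row index $(0,t+1)$ would occur twice.
\end{proof}

Our last lemma is needed only for Theorem \ref{periodic}. It removes coincidences of sums by switching within the fibres of a quotient map. Switches of this kind are used for groups of odd order in \cite[Claim 4]{HN}.

Let $n=2N$. For $x\in\Z_N$ let $\sigma(x)\in\Z_n$ be the sum of the two preimages of $x$ in $\Z_n$. Then
\begin{equation}\label{sigma}
\sigma(x)+\sigma(y)-\sigma(x+y)=N\quad\text{for all }x,y\in\Z_N.
\end{equation}
Let $A,B\subseteq\Z_n$ be the full preimages of sets $\bar A,\bar B\subseteq\Z_N$ of equal size. A \emph{cell} is a pair $(a,b)\in\bar A\times\bar B$; it has \emph{row} $a$, \emph{column} $b$ and \emph{sum} $a+b$. A \emph{double cover} is a multiset of cells in which each row and each column occurs exactly twice, and each sum occurs at most twice. Join two of its members if they share a row, a column or a sum. This divides the double cover into connected \emph{components}.

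\begin{lemma}\label{lift}
Suppose that there is a double cover each of whose components satisfies one of the following conditions.

{\rm(i)} Some sum occurs exactly once in it.

{\rm(ii)} Its sets $X$, $Y$, $Z$ of rows, columns and sums satisfy
\[
\sum_{x\in X}\sigma(x)+\sum_{y\in Y}\sigma(y)=\sum_{z\in Z}\sigma(z).
\]
Then $(A,B)$ has a transversal.
\end{lemma}

\begin{proof}
Assign the two preimages of each row to the two cells in that row, and do the same for each column. This lifts the double cover to a bijection $A\to B$. Call $z\in\Z_N$ \emph{defective} if two cells have sum $z$ and their lifts have the same sum in $\Z_n$. We must remove all defects.

Exchanging the two preimages of a row or column adds $N$ to the lifted sums of its two cells. So it reverses the status of the sum of each of these cells, where a sum that occurs only once is never defective. Now take a path between two cells, and make one exchange for each step along a row or a column. The reversals at the intermediate sums cancel in pairs, so only the sums of the two end cells are affected. We may therefore choose one cell in each component and arrange that no sum in that component, except possibly the sum of the chosen cell, is defective.

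If (i) holds, we choose a cell whose sum occurs once, and no defect remains. Otherwise every sum in the component occurs twice, and (ii) holds. The lifted sums in the component add up to $\sum_{x\in X}\sigma(x)+\sum_{y\in Y}\sigma(y)$. If exactly one defect remained, they would add up to $\sum_{z\in Z}\sigma(z)+N$, contrary to (ii).
\end{proof}

\section{Proof of Theorems 1.1--1.4}

\begin{proof}[Proof of Theorem \ref{char2}]
Suppose that $(A,B)$ has no transversal. This property is preserved if we translate $A$ or $B$, interchange $A$ and $B$, or replace both sets by their inverses. In particular we may interchange $A_0$ with $A_1$, and independently $B_0$ with $B_1$.

\medskip
\emph{Step 1: the sets $A_0,A_1,B_0,B_1$ have the same size.}

Suppose not, and let $h\geq0$ be the least of the four sizes. Then $k>2h$, and by symmetry we may assume that $|A_1|=h$ and $|B_0|\geq h+1$. Put
\[
n_0=|B_0|-h-1\geq0,\qquad n_1=|B_1|-h\geq0.
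\]
Let $\ve\in\Z_2$ be the residue of $h$, and put $c=n_\ve$ and $d=n_{\ve+1}$. Thus $|A_0|=h+c+d+1$. Define a set $S$ of sites and a labelling $\varphi$ as follows.
\begin{itemize}
\item Each level $t\in[0,h-1]$ is regular, not raised, and of colour $t\bmod2$.
\item The sites $(\ve,t)$ with $t\in[h,h+c]$ carry $\theta_{0\ve}$.
\item The sites $(\ve+1,t)$ with $t\in[h,h+d-1]$ carry $\eta=(0,\ve+1,c+1,1)$.
\end{itemize}
The levels below $h$, together with the site $(\ve,h)$, contribute $[0,h]$ to $C_0$ and $[1,h]$ to $C_1$, whatever the parity of $h$. It follows that $\varphi$ is proper, with
\[
R_0=[0,h+c+d],\quad R_1=[0,h-1],\quad C_0=[0,h+n_0],\quad C_1=[1,h+n_1].
\]
These are intervals of sizes $|A_0|,|A_1|,|B_0|,|B_1|$. By \eqref{V1} and Theorem \ref{criterion}, we reach a contradiction once we show that $\varphi$ is isolated.

Let $\psi$ be a proper labelling of $S$ with the same content. All its numbers $t+p$ are nonnegative, and their sum depends only on $S$ and the content. For $\varphi$ this sum is the least possible for two sets of nonnegative integers of sizes $|A_0|$ and $|A_1|$. Hence $\psi$ has the same sets $R_0$ and $R_1$ as $\varphi$.

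The $2h$ row indices $(x,e)$ with $e<h$ can only come from sites of level less than $h$, and there are exactly $2h$ such sites. On these sites both $t$ and $t+p$ sum to $h(h-1)$, so $p=0$ on all of them. Thus the levels below $h$ are regular and not raised. The $d$ copies of $\eta$ must then fill the sites $(\ve+1,t)$ with $t\geq h$. Since $R_1=[0,h-1]$, the sites $(\ve,t)$ with $t\geq h$ all carry $\theta_{0\ve}$.

In particular, the site $(\ve,h)$ has column index $(\ve,h)$. If $h>0$, then Lemma \ref{colours}(i) shows that level $h-1$ has colour $\ve+1$ and that the colours below it alternate. So $\psi=\varphi$, which completes Step 1.

\medskip
From now on all four sets have size $h=k/2$. Put
\[
f(T)=\prod_{a\in A_0}(T-a)=\sum_{r=0}^hf_rT^r,\qquad\text{so that }f_r=e_{h-r}(A_0).
\]

\medskip
\emph{Step 2: $h$ is odd.}

Suppose that $h$ is even, and let $r$ be odd with $0<r<h$. Let $S=\Z_2\times[0,h-1]$. Let $\varphi$ be the labelling in which each level $t$ is regular of colour $t\bmod2$, and is raised exactly when $t\geq r$. It is proper, with
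\[
R_0=[0,h]\setminus\{r\},\quad R_1=[0,h-1],\quad C_0=[0,h-1],\quad C_1=[1,h].
\]
Let $\psi$ be a proper labelling of $S$ with the same content. Its $h$ sites with $x=1$ have $p=0$, so they lie on distinct levels. Hence every level is regular. By Lemma \ref{colours} the colours alternate, and the raised levels are the last $h-r$. The type $\theta_{00}$ occurs $(r+1)/2$ times, so $(r+1)/2$ of the first $r$ levels have colour $0$. This forces level $0$ to have colour $0$, and so $\psi=\varphi$.

Thus $\varphi$ is isolated. Theorem \ref{criterion}, together with \eqref{V1} and \eqref{V2}, gives $f_r=0$. As this holds for every odd $r$, the derivative $f'$ is zero. This is impossible, because $f$ is nonconstant and has simple roots.

\medskip
\emph{Step 3: $f(T)=T^h+f_0$.}

We may assume that $h\geq3$. Let $r$ be even with $2\leq r\leq h-1$, and put
\[
S=\bigl(\Z_2\times[1,h-1]\bigr)\cup\{(1,0),(1,h)\}.
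\]
Let $\varphi$ assign $\theta_{01}$ to $(1,0)$ and $\theta_{10}$ to $(1,h)$. Let each level $t\in[1,h-1]$ be regular of colour $t\bmod2$, and raised exactly when $t\geq r$. Then $\varphi$ is proper, with
\[
R_0=[0,h]\setminus\{r\},\quad R_1=[1,h],\quad C_0=[2,h+1],\quad C_1=[0,h-1].
\]
The type $\theta_{01}$ occurs exactly $r/2+1$ times, namely at level $0$ and at the odd levels below $r$.

Let $\psi$ be a proper labelling of $S$ with the same content. Its $h$ sites with $x=1$ lie on distinct levels, so they miss exactly one level $s\in[0,h]$. Suppose that $0<s<h$. Then both sites of level $s$ have $x=0$, and their column indices are $(0,s)$ and $(1,s)$. One of these is also the column index of the site with $x=1$ at level $s-1$, which is impossible. Therefore $s\in\{0,h\}$.

It follows that the levels $1,\dots,h-1$ are regular, with alternating colours, and that the sites with $x=0$ occupy $h$ consecutive levels. By Lemma \ref{colours}(ii), the $r$ occurrences of $\theta_{00}$ and $\theta_{01}$ are at the lowest $r$ of these sites. If $s=h$, they lie on the regular levels $1,\dots,r$, and then $\theta_{01}$ occurs only $r/2$ times. Hence $s=0$. So $(1,0)$ carries $\theta_{01}$ and $(1,h)$ carries $\theta_{10}$. Moreover $r/2$ of the $r-1$ levels $1,\dots,r-1$ have colour $1$, which forces level $1$ to have colour $1$. Thus $\psi=\varphi$.

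As in Step 2, we conclude that $f_r=0$ for every even $r\in[2,h-1]$. Applying this to the pair $(A^{-1},B^{-1})$, we also get $f_{h-r}=0$ for these $r$. Since $h$ is odd, this gives $f_1=\cdots=f_{h-1}=0$.

\medskip
\emph{Step 4: conclusion.}

By Step 3, the group $\mu=\{\zeta\in F^*:\zeta^h=1\}$ has order $h$, and $A_0$ is a coset of $\mu$. By symmetry, so are $A_1$, $B_0$ and $B_1$. After translating we have $A_0=B_0=\mu$, $A_1=u\mu$ and $B_1=v\mu$ for some $u,v\in F^*$. Note that squaring is injective on $F^*$.

If $uv\notin\mu$, then
\[
(0,\zeta)\mapsto(0,\zeta),\qquad(1,u\zeta)\mapsto(1,v\zeta)\qquad(\zeta\in\mu)
\]
is a transversal. If $u/v\notin\mu$, then
\[
(0,\zeta)\mapsto(1,v\zeta),\qquad(1,u\zeta)\mapsto(0,\zeta)\qquad(\zeta\in\mu)
\]
is a transversal. Hence both $uv$ and $u/v$ lie in $\mu$. So $u^{2h}=1$, and therefore $u^h=1$. Thus $u,v\in\mu$, and $A=B=\Z_2\times\mu$.
\end{proof}

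\begin{proof}[Proof of Theorem \ref{middle}]
Write $A=\{a_0,\dots,a_{k-1}\}$ and $B=\{b_0,\dots,b_{k-1}\}$, and put $l=k-m$. Let $\delta=0$ if $l\geq m$, and $\delta=1$ otherwise. For $i\in[0,k-1]$ define
\[
(p_i,q_i)=\begin{cases}(0,\ i+\delta)&\text{if }i<l,\\ (1,\ i-2l+1-\delta)&\text{if }i\geq l.\end{cases}
\]
Since $|l-m|\leq1$, the numbers $q_i+i$ run through $[0,k-1]$. The numbers $p_i+i$ run through $[0,k]\setminus\{l\}$.

Let $\lambda,\rho,\tau$ range over the permutations of $[0,k-1]$. Expanding the Vandermonde product gives
\begin{multline}\label{identity}
\sum_{\lambda,\rho}\sgn(\lambda)\sgn(\rho)\prod_ia_{\lambda(i)}^{p_i}b_{\rho(i)}^{q_i}\prod_{i<j}\bigl(a_{\lambda(j)}b_{\rho(j)}-a_{\lambda(i)}b_{\rho(i)}\bigr)\\
=\sum_\tau\sgn(\tau)\det\bigl(a_j^{p_i+\tau(i)}\bigr)_{i,j}\det\bigl(b_j^{q_i+\tau(i)}\bigr)_{i,j}.
\end{multline}
Consider a nonzero term on the right. The numbers $p_i+\tau(i)$ are distinct, so $i\geq l$ and $\tau(i')=\tau(i)+1$ imply $i'\geq l$. Hence $\tau$ preserves each of $[0,l-1]$ and $[l,k-1]$.

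Consequently the numbers $q_i+\tau(i)$ are nonnegative. They are distinct and have sum $\binom k2$, so they too run through $[0,k-1]$. Comparing sums of squares gives $\sum_iq_i\tau(i)=\sum_iq_i\,i$. As $q_i$ is strictly increasing on each of the two intervals, the rearrangement inequality shows that $\tau$ is the identity.

By \eqref{V2}, the right-hand side of \eqref{identity} therefore equals
\[
\pm e_m(A)\,D(A,[0,k-1])\,D(B,[0,k-1])\neq0.
\]
So some term on the left is nonzero, and for that term $a_{\lambda(i)}\mapsto b_{\rho(i)}$ is a transversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
We use induction on $n$. Put $N=n/2$ and $j=k/2$, and let $\bar A,\bar B$ be the images of $A,B$ in $\Z_N$. Assume that $A$ and $B$ are not cosets of one subgroup. Then neither are $\bar A$ and $\bar B$.

\medskip
\emph{Case 1: $N$ is even, and both $\bar A$ and $\bar B$ are invariant under adding $g=N/2$.}

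By induction $(\bar A,\bar B)$ has a transversal $P$, which we regard as a set of cells. Its translate $P'=\{(a+g,b+g):(a,b)\in P\}$ is a transversal with the same sums. Together they form a double cover.

Consider a component, and let $P_0$ be its set of cells from $P$. The rows, columns and sums of the component are those of $P_0$, and each occurs once in $P_0$. A cell and its translate have the same sum, so the set of rows of the component is invariant under adding $g$. Hence $|P_0|$ is even. Summing \eqref{sigma} over $P_0$ now gives condition (ii) of Lemma \ref{lift}. So $(A,B)$ has a transversal.

\medskip
\emph{Case 2: Case 1 does not hold.}

Let $(a_i)_{i\in\Z}$ and $(b_i)_{i\in\Z}$ list in increasing order the integers whose residues lie in $A$ and in $B$ respectively. The terms $a_0$ and $b_0$ may be chosen freely, and we have $a_{i+j}=a_i+N$ and $b_{i+j}=b_i+N$. Put
\[
c_{2i}=a_i+b_i,\qquad c_{2i+1}=a_i+b_{i+1}.
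\]
This sequence is strictly increasing, and $c_{i+2j}=c_i+2N$. So each residue modulo $N$ occurs at most twice among $c_0,\dots,c_{2j-1}$. The cells $(a_i,b_i)$ and $(a_i,b_{i+1})$ with $0\leq i<j$, reduced modulo $N$, thus form a double cover with a single component. If some residue occurs exactly once, then Lemma \ref{lift} gives a transversal.

Suppose instead that, for every choice of $a_0$ and $b_0$, each residue that occurs does so twice. Then the set $\{c_i:i\in\Z\}$ is invariant under adding $N$, and hence $c_{i+j}=c_i+N$. So the sequence of gaps
\[
\dots,\ b_1-b_0,\ a_1-a_0,\ b_2-b_1,\ a_2-a_1,\ \dots
\]
has period $j$. If $j$ is even, then the gaps of $(a_i)$ and those of $(b_i)$ have period $j/2$. This gives $a_{i+j/2}=a_i+N/2$ and $b_{i+j/2}=b_i+N/2$, which puts us in Case 1.

If $j$ is odd, then $b_1-b_0=a_{(j+1)/2}-a_{(j-1)/2}$. As $a_0$ and $b_0$ are arbitrary, every gap of $(b_i)$ equals every gap of $(a_i)$. Then $A$ and $B$ are cosets of the subgroup of order $k$, contrary to our assumption.
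\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $A$ and $B$ are cosets of a subgroup $M$ of even order. Then $M=B-B$ is a finite subgroup of $L$, so it is cyclic, and its elements add up to its involution $z$. After translating we have $A=B=M$. The sums in a transversal would run through $M$, giving $z=z+z$, which is false.

For the converse, note that $L$ is finitely generated. So $L\cong\Z_d\times\Z^r$, where $d$ is odd or twice an odd number. Hence $L$ embeds in $\Z_2\times F^*$, where $F=\overline{\mathbb F}_2(t_1,\dots,t_r)$. After translating we have $B\subseteq L$. If $A$ lies in one coset of $L$, then the assertion follows from Theorem \ref{char2}.

Otherwise, let $A^{(1)},\dots,A^{(s)}$ with $s\geq2$ be the nonempty intersections of $A$ with the cosets of $L$. It suffices to partition $B$ into sets $B^{(i)}$ with $|B^{(i)}|=|A^{(i)}|$, none of which is a coset of a subgroup of even order. Indeed, each pair $(A^{(i)},B^{(i)})$ then has a transversal by Theorem \ref{char2}, and sums from different pairs lie in different cosets of $L$.

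If $L$ has no involution, then any partition with these sizes will do. Otherwise, let $z$ be its unique involution. Every coset of a subgroup of $L$ of even order is invariant under adding $z$. Let $\{b_1,b_1+z\},\dots,\{b_t,b_t+z\}$ be the cosets of $\{0,z\}$ contained in $B$. List $B$ as $b_1,\dots,b_t$, then the elements outside these cosets, and then $b_1+z,\dots,b_t+z$.

A nonempty block of consecutive terms that is invariant under adding $z$ contains some pair $b_i,b_i+z$. It then contains $b_t$ and $b_1+z$, hence also $b_t+z$ and $b_1$, and so it is the whole list. Cutting the list into consecutive blocks of sizes $|A^{(1)}|,\dots,|A^{(s)}|$ therefore gives the required partition.
\end{proof}

\begin{thebibliography}{DKSS}

\bibitem[A]{A} N. Alon, \emph{Additive Latin transversals}, Israel J. Math. \textbf{117} (2000), 125--130.

\bibitem[Ar]{Ar} B. Arsovski, \emph{A proof of Snevily's conjecture}, Israel J. Math. \textbf{182} (2011), 505--508.

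\bibitem[DKSS]{DKSS} S. Dasgupta, G. K\'arolyi, O. Serra and B. Szegedy, \emph{Transversals of additive Latin squares}, Israel J. Math. \textbf{126} (2001), 17--28.

\bibitem[FSX]{FSX} T. Feng, Z.-W. Sun and Q. Xiang, \emph{Exterior algebras and two conjectures on finite abelian groups}, Israel J. Math. \textbf{182} (2011), 425--437.

\bibitem[HN]{HN} Y. Hao and B. Ning, \emph{A proof of the Dasgupta--K\'arolyi--Serra--Szegedy conjecture}, arXiv:2612.04436.

\bibitem[HKK]{HKK} G. Harcos, G. K\'arolyi and G. K\'os, \emph{Remarks to Arsovski's proof of Snevily's conjecture}, arXiv:1004.0253.

\bibitem[MP]{MP} A. M\"uyesser and A. Pokrovskiy, \emph{A random Hall--Paige conjecture}, arXiv:2204.09666.

\bibitem[Sn]{Sn} H. S. Snevily, \emph{The Cayley addition table of $\Z_n$}, Amer. Math. Monthly \textbf{106} (1999), 584--585.

\bibitem[Su]{Su} Z.-W. Sun, \emph{On Snevily's conjecture and restricted sumsets}, J. Combin. Theory Ser. A \textbf{103} (2003), no.~2; arXiv:math/0610893.

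\end{thebibliography}

\end{document}
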